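\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{Makai--Hayman inequalities through comparison\\ with a slit disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a simply connected planar domain of inner radius $R_{in}$ has first Dirichlet eigenvalue at least $0.82\,R_{in}^{-2}$ and torsion function at most $\frac43R_{in}^2$. The constants obtained by Ba\~nuelos and Carroll in 1994 are $0.6197$ and $1.614$. Both bounds come from an estimate for the distance of a maximum point to the boundary, which we derive from a comparison with explicit barriers in a slit disc. For the Poisson equation in starlike domains we also find the best constant in the distance estimate.
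\end{abstract}

\section{Introduction}

The Makai--Hayman inequality says that a simply connected membrane with a low fundamental frequency must contain a large disc. For a domain $\Omega\subsetneq\R^2$, set $d(x)={\rm dist}(x,\partial\Omega)$ and $R_{in}=\sup_\Omega d$. Then there is a universal constant $a>0$ such that, whenever $\Omega$ is simply connected,
\begin{equation}\label{mh}
\int_\Omega|\nabla u|^2dx\ \geq\ \frac{a}{R_{in}^2}\int_\Omega u^2dx,\qquad u\in C_0^\infty(\Omega).
\end{equation}
The question goes back to P\'olya and Szeg\H{o} \cite{PS}. For convex domains the best constant is $\pi^2/4$, by Hersch \cite{He}. For simply connected domains \eqref{mh} was proved by Makai \cite{Ma} with $a=1/4$, and later independently by Hayman \cite{Ha} with $a=1/900$; see also \cite{Os}. The best constant is unknown, cf.\ \cite{Ban}. Examples in \cite{BC}, \cite{Br} show that it is less than $2.1$.

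A companion problem concerns the torsion function $w_\Omega$, the minimal positive solution of $-\Delta w=1$ in $\Omega$. The expected exit time from $\Omega$ of Brownian motion started at $x$ is $2w_\Omega(x)$. To our knowledge the best estimates in both problems are those of Ba\~nuelos and Carroll \cite{BC},
\begin{equation}\label{bc}
a=\frac{16\,\mathcal U^2}{7\zeta(3)},\qquad\qquad
\sup_\Omega w_\Omega\leq\frac{7\zeta(3)}{16\,\mathcal U^2}\,R_{in}^2,
\end{equation}
where $\mathcal U$ is the univalent Bloch--Landau constant. The bound $\mathcal U\geq0.57088$ gives the values $0.6197$ and $1.614$. New bounds for $\mathcal U$ were recently obtained by Wikstr\"om \cite{Wi} and can be inserted in \eqref{bc}. However, $\mathcal U<0.6565$ by \cite{BH}, so that even the exact value of $\mathcal U$ would give $a<0.8196$ in \eqref{bc}.

Our first result goes beyond this threshold.

\begin{theorem}\label{th11}
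Let $\Omega\subsetneq\R^2$ be a simply connected domain with $R_{in}<\infty$. Then
\[
\int_\Omega|\nabla u|^2dx\ \geq\ \frac{0.82}{R_{in}^2}\int_\Omega u^2dx,\qquad u\in C_0^\infty(\Omega).
\]
\end{theorem}

The corresponding result for the torsion function is:

\begin{theorem}\label{th12}
Let $\Omega\subsetneq\R^2$ be a simply connected domain with $R_{in}<\infty$. Then
\[
\sup_\Omega w_\Omega\leq\frac43\,R_{in}^2 .
\]
Equivalently, the expected exit time of Brownian motion from $\Omega$ is at most $\frac83R_{in}^2$.
\end{theorem}

To deduce this from \eqref{bc} one would need $\mathcal U>0.628$. We do not determine the best constant in either theorem. Both theorems rest on the following estimate, which also tells where a large disc is to be found. All differential inequalities are understood in the sense of distributions.

\begin{theorem}\label{th13}
Let $\Omega\subsetneq\R^2$ be simply connected. Suppose that $v\in C(\overline\Omega)$ is nonnegative, vanishes on $\partial\Omega$ and attains a positive maximum at $x_0$.

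{\rm (i)} If $\lambda>0$ and $-\Delta v\leq\lambda v$ in $\{v>0\}$, then $\lambda\,d^2(x_0)>0.82$.

{\rm (ii)} If $-\Delta v\leq1$ in $\{v>0\}$, then $v(x_0)\leq\frac43\,d^2(x_0)$.
\end{theorem}

Part (i) applies to $v=|u|$ when $u$ is a real solution of $-\Delta u=Vu$ with $V\leq\lambda$. For such solutions, with $\lambda=\|V\|_\infty$, Rachh and Steinerberger \cite{RS} proved (i) with some universal constant in place of $0.82$, as a refinement of \eqref{mh}. Our last result shows that the constants in Theorem \ref{th13} are not far from optimal, and gives the optimal one in (ii) for a class that contains all starlike domains.

\begin{theorem}\label{th14}
Suppose in addition that every point of $\partial\Omega$ is the endpoint of a half line contained in $\R^2\setminus\Omega$. Then in Theorem \ref{th13}(ii) the constant $\frac43$ can be replaced by $\frac{\pi^2}{8}$, and equality occurs in the slit plane. In the slit plane there is also a function as in Theorem \ref{th13}(i) with $\lambda\,d^2(x_0)=1$.
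\end{theorem}

Thus, over all simply connected domains, the best constants in Theorem \ref{th13} lie in $[0.82,1]$ and in $[\frac{\pi^2}{8},\frac43]$ respectively.

The harmonic barrier in the proof of Theorem \ref{th13} resembles a function in the work of Filippas, Moschini and Tertikas \cite{FMT1}, \cite{FMT2} on the spectral half Laplacian. On a half cylinder over a weakly mean convex base they use the superharmonic function $A(y/d)$, where
\begin{equation}\label{A}
A(t)=1-\frac2\pi\arctan t .
\end{equation}
This function equals $1$ on the base and $0$ on the lateral boundary, and its flux through the base is the Hardy weight $\frac{2}{\pi d}$. In \cite{FMT2} it is shown that a finite inner radius leaves room for an additional term of order zero.

The same profile appears here in a different geometry. In the coordinates $(\theta,y)=(\arg z,-\ln|z|)$, a disc slit along a radius is the half cylinder over $(0,2\pi)$. We centre the disc at a boundary point nearest to $x_0$ and choose its radius so that $x_0$ lies on the base. A positive flux through the base is incompatible with a maximum at $x_0$, so the task is to compute how large a term of order zero the flux can absorb. The role of mean convexity is played by the projection argument of Beurling and Nevanlinna.

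Section 2 contains the proof of Theorem \ref{th13}, which we deduce from a local statement. Theorems \ref{th11} and \ref{th12} are proved in Section 3, and Theorem \ref{th14} in Section 4.

\section{The proof of Theorem \ref{th13}}

We identify $\R^2$ with $\mathbb C$ and denote the unit disc by $B$. The following result is more general than Theorem \ref{th13}, in that no connectedness of the zero set is assumed.

\begin{theorem}\label{th21}
Let $m>0$ and let $v\in C(\overline B)$ satisfy $0\leq v\leq m$ and
\begin{equation}\label{zero}
\min_{|z|=r}v=0,\qquad 0\leq r<1 .
\end{equation}
Assume that either $-\Delta v\leq0.82\,v$ in $B$, or $-\Delta v\leq1$ in $B$ and $m>\frac43$. Then there are $c>0$ and $r_0<1$ such that
\begin{equation}\label{lin}
v(z)\leq m-c(1-|z|),\qquad r_0\leq|z|\leq1 .
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th13}]
Extend $v$ by zero, and let $g=\lambda v$ in case (i) and $g=1$ in case (ii). Then $-\Delta v\leq g$ in all of $\R^2$. To see this, let $N$ be a local solution of $\Delta N=g$. The function $v+N$ is subharmonic in $\{v>0\}$. It also has the sub-mean value property at the zeros of $v$, because $v\geq0$ and $N$ is subharmonic.

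Let $b\in\partial\Omega$ be a point nearest to $x_0$ and put $\rho=d(x_0)$. Since $\Omega$ is simply connected, no circle centred at $b$ is contained in $\Omega$. Hence $\tilde v(z)=\rho^{-2}v(b+\rho z)$ satisfies \eqref{zero}. Its maximum over the plane is $m=\rho^{-2}v(x_0)$, attained at a point $z_0\in\partial B$. Moreover $-\Delta\tilde v\leq\lambda\rho^2\tilde v$ in case (i) and $-\Delta\tilde v\leq1$ in case (ii).

If the conclusion fails, Theorem \ref{th21} applies to $\tilde v$. By \eqref{lin}, the mean of the nonnegative function $m-\tilde v$ over the circle $|z-z_0|=\varepsilon$ is then at least $c'\varepsilon$ for small $\varepsilon$, with $c'>0$. On the other hand $\tilde v+C|z-z_0|^2$ is subharmonic for some $C$, so the same mean is at most $C\varepsilon^2$. This is a contradiction.
\end{proof}

It remains to prove Theorem \ref{th21}, and for this we need four lemmas. Let $B'=B\setminus[0,1)$ be the slit disc, with polar coordinates $0<r<1$, $0<\theta<2\pi$. Given constants $k\in[0,1]$, $f\geq0$ and $m>0$, we call $V$ a {\em barrier} for $(k,f,m)$ if it is bounded and continuous on $\overline B\setminus\{1\}$ and
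\[
-\Delta V-k^2V=f\ \mbox{ in }B',\qquad V=0\ \mbox{ on }[0,1),\qquad V=m\ \mbox{ on }\partial B\setminus\{1\}.
\]
In sums over $j=0,1,2,\dots$ we always write $\nu=j+\frac12$, so that $\sin\nu\pi=(-1)^j$.

The barrier for $(0,0,1)$ is the harmonic extension of the constant $1$ to the half cylinder $(0,2\pi)\times(0,\infty)$. With $y=-\ln r$ and $A$ as in \eqref{A}, it is
\begin{equation}\label{phi}
\phi(r,\theta)=A\left(\frac{\sinh(y/2)}{\sin(\theta/2)}\right)=\frac2\pi\sum_j\frac{r^\nu}{\nu}\sin\nu\theta .
\end{equation}
Its flux through the base is $\phi_r(1,\theta)=(\pi\sin\frac\theta2)^{-1}$, and in particular $\phi_r(1,\pi)=\frac1\pi$. We first compute the effect of a constant source on this flux.

\begin{lemma}\label{lem22}
There is a barrier $V$ for $(0,1,m)$ with
\[
V_r(1,\pi)=\frac1\pi\Big(m-\frac43\Big).
\]
\end{lemma}

\begin{proof}
We take $V=m\phi+T$, where
\[
T=\frac2\pi\sum_j\frac{r^\nu-r^2}{\nu(4-\nu^2)}\sin\nu\theta .
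\]
The series converges uniformly, and $T$ vanishes on $\partial B'$. In the sense of distributions, $-\Delta T=\frac2\pi\sum_j\nu^{-1}\sin\nu\theta=1$ in $B'$. For $\frac12\leq r\leq1$ the $r$--derivatives of the terms are $O(\nu^{-2})$, whence
\[
T_r(1,\pi)=-\frac2\pi\sum_j\frac{(-1)^j}{\nu(\nu+2)}
=-\frac1\pi\sum_j(-1)^j\Big(\frac1\nu-\frac1{\nu+2}\Big)
=-\frac1\pi\Big(2-\frac23\Big). \qedhere
\]
\end{proof}

For the Helmholtz equation we use the following quotients of Bessel functions:
\[
q_\nu(t)=\frac{tJ_{\nu+1}(t)}{J_\nu(t)}=\sum_{n\geq1}\frac{2t^2}{j_{\nu,n}^2-t^2},\qquad 0<t\leq1 .
\]
Here $j_{\nu,n}$ are the positive zeros of $J_\nu$. They increase with $\nu$, and $j_{1/2,n}=n\pi$; see \cite[Chapter XV]{Wa} for these facts and for the expansion. Thus $q_\nu(t)$ is positive and decreasing in $\nu$, and $q_\nu(t)\leq q_{1/2}(t)=1-t\cot t<1$. The recurrence $J_\nu+J_{\nu+2}=2(\nu+1)t^{-1}J_{\nu+1}$ gives
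\begin{equation}\label{rec}
q_\nu=\frac{t^2}{2\nu+2-q_{\nu+1}},\qquad\mbox{and so}\qquad
\frac{t^2}{2\nu+2}\leq q_\nu\leq\frac{t^2}{2\nu+1}.
\end{equation}

\begin{lemma}\label{lem23}
For $0<k\leq1$ there is a barrier $V$ for $(k,0,m)$ with
\[
V_r(1,\pi)=\frac m\pi\big(1-2\sigma(k)\big),\qquad\mbox{where}\quad
\sigma(k)=\sum_j(-1)^j\,\frac{q_\nu(k)}{\nu}.
\]
\end{lemma}

\begin{proof}
We may assume $m=1$. Since $tJ_\nu'/J_\nu=\nu-q_\nu$, we have
\[
\frac{J_\nu(kr)}{J_\nu(k)}=r^\nu g_\nu(r),\qquad
g_\nu(r)=\exp\int_r^1q_\nu(ks)\,\frac{ds}s .
\]
By \eqref{rec}, $0\leq g_\nu-1\leq C(1-r)/\nu$ and $|g_\nu'|\leq C/\nu$ on $[0,1]$, with $C$ independent of $\nu$. Define
\[
V=\frac2\pi\sum_j\frac{J_\nu(kr)}{\nu J_\nu(k)}\sin\nu\theta
=\phi+\frac2\pi\sum_j\frac{r^\nu(g_\nu(r)-1)}{\nu}\sin\nu\theta .
\]
The first series converges locally uniformly in $B'$, so $-\Delta V=k^2V$ there. The second converges uniformly and vanishes on $\partial B'$, so $V$ is a barrier.

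Since $r^\nu(1-r)\leq1/\nu$, the $r$--derivatives of the terms of the second series are $O(\nu^{-2})$, uniformly for $\frac12\leq r\leq1$. We may therefore differentiate that series term by term at $r=1$, and $g_\nu'(1)=-q_\nu(k)$ gives the result.
\end{proof}

\begin{lemma}\label{lem24}
If $k^2=0.82$, then $\sigma(k)<\frac12$.
\end{lemma}

\begin{proof}
Write $q_\nu=q_\nu(k)$. By \eqref{rec}, $2(\nu+1)q_\nu=k^2+q_\nu q_{\nu+1}$. Also,
\[
\sum_j\frac{(-1)^j}{2\nu(\nu+1)}=\sum_j(-1)^j\Big(\frac1{2j+1}-\frac1{2j+3}\Big)=\frac\pi2-1 .
\]
It follows that
\[
\sigma(k)=k^2\Big(\frac\pi2-1\Big)+\sum_j(-1)^j\frac{q_\nu q_{\nu+1}}{2\nu(\nu+1)} .
\]
The last series is alternating with decreasing terms, so its sum is at most the sum of its first three terms. From \eqref{rec} we obtain successively
\[
q_{9/2}\leq0.082,\quad q_{7/2}\leq0.092,\quad q_{5/2}\leq0.119,\quad q_{3/2}\leq0.168,\quad q_{1/2}\leq0.290,
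\]
as well as $q_{3/2}\geq0.164$ and $q_{5/2}\geq0.117$. Consequently
\begin{align*}
\sigma(k)&\leq0.82\Big(\frac\pi2-1\Big)+\frac{0.290\cdot0.168}{1.5}-\frac{0.164\cdot0.117}{7.5}+\frac{0.119\cdot0.092}{17.5}\\
&\leq0.4681+0.0325-0.0025+0.0007=0.4988. \qedhere
\end{align*}
\end{proof}

We next show that a radius is the least favourable zero set. For $k=f=0$ this is the Beurling--Nevanlinna theorem, and we adapt its classical proof by projection of the Riesz mass, cf.\ \cite[Section 4.5]{Ra}. Comparison results of this kind are also available through symmetrization, see \cite{Bae}.

\begin{lemma}\label{lem25}
Let $V$ be a barrier for $(k,f,m)$. Suppose that $v\in C(\overline B)$ satisfies $0\leq v\leq m$, condition \eqref{zero}, and $-\Delta v-k^2v\leq f$ in $B$. Then
\[
v(z)\leq V(|z|,\pi),\qquad 0<|z|<1 .
\]
\end{lemma}

\begin{proof}
Let $L=-\Delta-k^2$. Since the first zero of $J_0$ exceeds $2$, the operator $L$ with Dirichlet conditions is coercive on the disc of radius $2$. In particular it has a positive Green function $G(z,w)$ and a positive Poisson kernel $P(z,w)$ in $B$.

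If $z\mapsto z^*$ is the reflection in a diameter, then $G(z,w)-G(z^*,w)$ is the Green function of a half disc. It is therefore nonnegative when $z$ and $w$ lie on the same side of the diameter. Together with rotation invariance, this shows that $G(re^{i\theta},s)$ is a nonincreasing function of $|\theta|\in[0,\pi]$ for $s\geq0$. The same follows for $P$ by taking normal derivatives. Hence, for $|z|=r$,
\begin{equation}\label{mon}
G(-r,|w|)\leq G(z,w)\leq G(r,|w|),\qquad P(-r,1)\leq P(z,w)\leq P(r,1).
\end{equation}

Let $V_0$ be the radial solution of $LV_0=f$ in $B$ with $V_0=m$ on $\partial B$, and set $S=V_0-v$. Then $\mu=LS$ is a nonnegative measure and $S\geq0$ on $\partial B$. The Poisson--Jensen formula for $L$ reads
\[
S(z)=\int_BG(z,w)\,d\mu(w)+\int_{\partial B}P(z,w)S(w)\,|dw| .
\]
We rotate all masses to the positive axis and define
\[
S^\sharp(z)=\int_BG(z,|w|)\,d\mu(w)+P(z,1)\int_{\partial B}S(w)\,|dw| .
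\]
By \eqref{mon},
\begin{equation}\label{sand}
S^\sharp(-r)\leq S(z)\leq S^\sharp(r),\qquad |z|=r<1 .
\end{equation}
The function $S^\sharp$ is nonnegative and lower semicontinuous in $B$. It is finite on $(-1,0)$ by \eqref{sand}, so Harnack's inequality shows that it is a solution of $LS^\sharp=0$ in $B'$. Choosing $z$ in \eqref{sand} to be a zero of $v$, we find $S^\sharp\geq V_0$ on $[0,1)$.

Now consider $h=S^\sharp-V_0+V$. It solves $Lh=0$ in $B'$ and is bounded below. Its lower limit is nonnegative at every point of $\partial B'\setminus\{1\}$. Let $E$ be the Green function of $L$ in the disc of radius $2$ with pole at $1$. For $\varepsilon>0$ the function $(h+\varepsilon E)/J_0(k|z|)$ has nonnegative lower limits on all of $\partial B'$, and it solves an elliptic equation with no term of order zero. It is therefore nonnegative. Letting $\varepsilon\to0$ we get $h\geq0$ in $B'$.

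Finally, the first inequality in \eqref{sand} gives, for $|z|=r$,
\[
v(z)=V_0(r)-S(z)\leq V_0(r)-S^\sharp(-r)\leq V(r,\pi). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th21}]
In the first case let $V$ be the barrier of Lemma \ref{lem23} with $k^2=0.82$, and in the second case that of Lemma \ref{lem22}. Taking Lemma \ref{lem24} into account, we have $V(1,\pi)=m$ and $V_r(1,\pi)>0$ in both cases. Estimate \eqref{lin} now follows from Lemma \ref{lem25}.
\end{proof}

\section{The proofs of Theorems \ref{th11} and \ref{th12}}

Let $F$ map $B$ conformally onto $\Omega$, and put $\Omega_t=F(tB)$ for $0<t<1$. These domains are bounded, smooth and simply connected, and they increase to $\Omega$. Their inner radii are at most $R_{in}$.

\begin{proof}[Proof of Theorem \ref{th11}]
Given $u\in C_0^\infty(\Omega)$, choose $t$ so that $\Omega_t$ contains the support of $u$. Let $\lambda$ be the first Dirichlet eigenvalue of $\Omega_t$. Theorem \ref{th13}(i), applied in $\Omega_t$ to a positive first eigenfunction, gives $\lambda R_{in}^2>0.82$. Since $\int|\nabla u|^2dx\geq\lambda\int u^2dx$, the proof is complete.
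\end{proof}

\begin{proof}[Proof of Theorem \ref{th12}]
Theorem \ref{th13}(ii) gives $w_{\Omega_t}\leq\frac43R_{in}^2$ for every $t$. As $t\to1$ these functions increase to $w_\Omega$.
\end{proof}

\section{The proof of Theorem \ref{th14}}

When the complement contains a half line, the disc of Section 2 can be replaced by an optimal region, which we find by the classical hodograph method. In this section we write $z=x+iy$ and set
\[
D=\Big\{|y|<1,\ \ x<\frac2\pi(1-y\,{\rm artanh}\,y)\Big\},\qquad D'=D\setminus(-\infty,0].
\]
We note that
\begin{equation}\label{dist}
{\rm dist}(0,\partial D)=\frac2\pi .
\end{equation}
Indeed, $\frac2\pi\in\partial D$. If $0<|y|\leq\frac2\pi$, then $y^{-1}{\rm artanh}\,y<1.2<\frac{\pi^2}8$, so the corresponding point of $\partial D$ satisfies
\[
|z|^2\geq y^2+\frac4{\pi^2}(1-2y\,{\rm artanh}\,y)\geq\frac4{\pi^2}.
\]

\begin{lemma}\label{lem41}
There is a function $W\in C(\overline D)$, smooth in $D'\cup\partial D$, such that
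\[
\Delta W=1\ \mbox{ in }D',\qquad W=|\nabla W|=0\ \mbox{ on }\partial D,\qquad W=\tfrac12\ \mbox{ on }(-\infty,0].
\]
Moreover, $0<W<\frac12$ and $|\nabla W|^2\geq2W$ in $D'$.
\end{lemma}

\begin{proof}
For $\omega=\xi+i\eta$ in the upper half plane let
\[
z(\omega)=\frac1\pi\Big(2+\omega\log\frac{\omega-1}{\omega+1}\Big),
\]
with the argument taken in $(0,\pi)$. Then
\begin{align*}
z(\xi)&=\tfrac2\pi(1-\xi\,{\rm artanh}\,\xi)+i\xi, && |\xi|<1,\\
z(\omega)&=-\tfrac2\pi\textstyle\sum_{n\geq1}(2n+1)^{-1}\omega^{-2n}, && |\omega|>1,\\
z(i\eta)&=\tfrac2\pi\big(1-\eta\arctan(1/\eta)\big), && \eta>0 .
\end{align*}
Thus, on the Riemann sphere, the boundary of the first quadrant is mapped bijectively onto the boundary of $D\cap\{y>0\}$. Since ${\rm Im}\,z$ is bounded, the argument principle shows that the quadrant is mapped conformally onto $D\cap\{y>0\}$. By reflection, the upper half plane is mapped conformally onto $D'$.

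We regard $\xi$ and $\eta$ as functions on $D'$ and define $W$ by
\[
W_x=-\eta,\qquad W_y=y-\xi .
\]
By the Cauchy--Riemann equations this system is integrable and $\Delta W=1$. The function $W$ is smooth up to the analytic curve $\partial D$, where its gradient vanishes. We choose the additive constant so that $W=0$ there.

As $x\to-\infty$ with $\pm y>0$ we have $\omega\to\pm1$. Integrating $W_y$ from $\partial D$, we see that $W-\frac12(1-|y|)^2$ then tends uniformly to zero, together with its gradient. On both sides of the slit $W_x=0$, and hence $W=\frac12$. At the origin $|\nabla W|$ is comparable to $|z|^{-1/2}$, so $W$ is continuous there as well. Since $W_x<0$ in $D'$, we obtain $0<W<\frac12$.

For the last assertion we use Payne's function $H=|\nabla W|^2-2W$, cf.\ \cite{Sp}. We have $D^2W\,\nabla W=\nabla W+\frac12\nabla H$. In two dimensions,
\[
|\nabla W|^2\big(|D^2W|^2-(\Delta W)^2\big)=2|D^2W\,\nabla W|^2-2\Delta W\,\nabla W\cdot D^2W\,\nabla W .
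\]
As $\nabla W\neq0$ in $D'$, it follows that
\[
\Delta H=2|D^2W|^2-2=\frac{(2\nabla W+\nabla H)\cdot\nabla H}{|\nabla W|^2},
\]
and so $H$ obeys the minimum principle. Now $H=0$ on $\partial D$ and $H=\xi^2-1\geq0$ on both sides of the slit. Also, $H\to+\infty$ at the origin and $H\to0$ at infinity. Therefore $H\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th14}]
Let $v$ be as in Theorem \ref{th13}(ii), extended by zero, so that $-\Delta v\leq1$ in $\R^2$. After a rescaling $v\mapsto\ell^{-2}v(\ell\,\cdot)$ we may assume that $v(x_0)=\frac12$. After a rigid motion we may also assume that the origin is a boundary point nearest to $x_0$ and that $v=0$ on $(-\infty,0]$.

The function $v+W-\frac12$ is bounded and subharmonic in $D'$, and nonpositive on $\partial D'$. Since $D'$ lies in a strip, it is nonpositive in $D'$. Thus $v<\frac12$ in $D$. By \eqref{dist} we conclude that $d(x_0)=|x_0|\geq\frac2\pi$, that is, $v(x_0)\leq\frac{\pi^2}8d^2(x_0)$.

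For the examples we take $\Omega=\mathbb C\setminus(-\infty,0]$ and $x_0=\frac2\pi$. We extend $W$ by zero outside $D$, so that $W\in C^{1,1}_{loc}(\Omega)$. The function $v=\frac12-W$ satisfies $0\leq-\Delta v\leq1$ in $\Omega$ and gives equality in the estimate just proved.

Next let $s=\sqrt{2W}\in[0,1]$, $k=\frac\pi2$ and $v=\cos ks$. Being a smooth function of $W$, this $v$ belongs to $C^{1,1}_{loc}(\Omega)$. It vanishes on the slit and takes its maximum value $1$ at $x_0$. In $D'$ we have $s\Delta s=1-|\nabla s|^2$, and $|\nabla s|\geq1$ by Lemma \ref{lem41}. Hence
\[
-\Delta v=k^2v-\frac ks\big(|\nabla s|^2-1\big)(\sin ks-ks\cos ks)\leq k^2v .
\]
Outside $D$ the function $v$ equals $1$, so $-\Delta v\leq k^2v$ throughout $\Omega$. Finally, $k^2d^2(x_0)=1$.
\end{proof}

\end{document}
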